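\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{Conjugacy of affine and projective automorphisms in the Cremona groups in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide when two affine automorphisms of $\A^n$ are conjugate by a polynomial automorphism, over an arbitrary field. We also classify the affine automorphisms of $\A^n$ and the automorphisms of $\PP^n$ up to birational conjugation, over any algebraically closed field and, more generally, whenever the eigenvalues lie in the ground field. For $n>1$, the order of such a map, when finite, determines its birational class, with exactly two families of exceptions: one in the plane in every positive characteristic, and one in dimension $3$ in characteristic $2$.
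\end{abstract}

\section{Introduction}
Let $\K$ be a field of characteristic $p\geq0$. We consider the following groups of transformations defined over $\K$:
\[
\begin{array}{ccc}
\PGL(n+1,\K)&\subset&\Bir(\PP^n)=\Bir(\A^n)\\
\cup&&\cup\\
\Aff(n,\K)&\subset&\Aut(\A^n).
\end{array}
\]
For $\K$ algebraically closed of characteristic $0$, Blanc \cite{Bl1} classified the elements of the groups on the left up to conjugation in the groups on the right. Still in characteristic $0$, representations of diagonalizable groups were classified birationally by Reichstein and Youssin \cite{RY}, non-invertible affine maps are treated in \cite{Bu}, and finite subgroups of $\PGL(3,\K)$ in \cite{CTZ}. In positive characteristic, the closest works known to us concern plane Cremona transformations of $p$-power order \cite{Do}, triangular automorphisms \cite{Ma}, and special automorphisms of the affine plane \cite{Bl2}.

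\emph{Our aim is to remove the hypothesis on the characteristic from Blanc's classification, in all dimensions.} Both the normal forms and the consequences for elements of finite order turn out to be different.

Put
\[
\omega_r:(x_1,\dots,x_r)\mapsto\bigl(x_1+1,\ x_2+x_1^{p-1},\ \dots,\ x_r+(x_1\cdots x_{r-1})^{p-1}\bigr),
\]
where only $r=0,1$ are allowed if $p=0$. For $\lambda\in(\K^*)^{n-r}$ we call
\[
\theta_r(\lambda)=\omega_r\times\operatorname{diag}(\lambda_1,\dots,\lambda_{n-r})\in\Aut(\A^n)
\]
\emph{almost-diagonal of level $r$}. Levels $0$ and $1$ are the diagonal and almost-diagonal maps of \cite{Bl1}. Conjugation by monomial maps in the last $n-r$ variables induces the natural action of $\GL(n-r,\Z)$ on $\lambda$.

The \emph{period} of an affine automorphism $\alpha$ is the least $q\geq1$ such that $\alpha^q$ has a fixed point, or $\infty$ if there is no such $q$.

An element $\alpha\in\PGL(n+1,\K)$, for instance an affine automorphism, is \emph{split} if it is represented by a matrix with all its eigenvalues in $\K$. This is automatic when $\K$ is algebraically closed. Let $\mu_0,\dots,\mu_s$ be the distinct eigenvalues and $d+1$ the size of the largest Jordan block. The \emph{level} $r$ of $\alpha$ is the least integer $r\ge0$ with $p^r>d$ if $p>0$, and is $\min(d,1)$ if $p=0$. We have
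\begin{equation}\label{eq:size}
s\leq n-d\leq n-r,
\end{equation}
so we can set
\[
\lambda(\alpha)=(\mu_1/\mu_0,\dots,\mu_s/\mu_0,1,\dots,1)\in(\K^*)^{n-r}.
\]
The $\GL(n-r,\Z)$-orbit of $\lambda(\alpha)$ does not depend on the numbering of the eigenvalues.

\begin{theorem}[Affine automorphisms]\label{th:1}
Let $\K$ be any field, and let $\alpha,\beta\in\Aff(n,\K)$ have linear parts $A,B$.
\begin{enumerate}
\item In $\Aut(\A^n)$ (Section \ref{sec:aut}). The maps $\alpha,\beta$ are conjugate if and only if they have the same period $q$ and
\begin{itemize}
\item $A^q$ and $B^q$ are similar, if $q<\infty$;
\item $A$ and $B$ have the same characteristic polynomial, if $q=\infty$.
\end{itemize}
\item In $\Bir(\A^n)$ (Section \ref{sec:bir}). Assume that $\alpha,\beta$ are split.
\begin{itemize}
\item If $\alpha$ has level $r$, it is conjugate to $\theta_r(\lambda(\alpha))$.
\item The maps $\alpha,\beta$ are conjugate if and only if they have the same level $r$ and $\lambda(\alpha),\lambda(\beta)$ lie in one orbit of $\GL(n-r,\Z)$.
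\end{itemize}
\end{enumerate}
\end{theorem}

\begin{theorem}[Automorphisms of $\PP^n$]\label{th:2}
Part 2 of Theorem \ref{th:1} holds for all split elements of $\PGL(n+1,\K)$.

In particular, let $\K$ be algebraically closed of characteristic $p>0$, let $n>1$, and let $m$ be prime to $p$. Any two automorphisms of $\PP^n$ of order $p^rm$ are conjugate in $\Bir(\PP^n)$, except when $m\geq3$ and
\begin{itemize}
\item $n=2$ and $r=1$, or
\item $n=3$, $r=2$ and $p=2$.
\end{itemize}
In these two cases they fall into exactly $\varphi(m)/2$ classes, where $\varphi$ is Euler's function.
\end{theorem}

The normal forms come from the classical trace arguments of Artin--Schreier--Witt theory. The main difficulty is to separate the classes in the second exceptional family. For this we construct a birational invariant of threefolds with an action of $\Z/p^2\times\Z/m$.

Several known ideas enter its construction. Tangent weights at fixed points are used as in \cite{RY,KPT}. Independence of a compactification is proved by the integration method of Denef and Loeser \cite{DL}. Blown-up curves are compared through their Jacobians, following \cite{CG,BW,LS}. Over $\mathbb C$, fixed loci and intermediate Jacobians were combined by Kresch, Tanimoto and Tschinkel \cite{KTT}. The additional step here is to discard the fixed locus of the subgroup of order $p$ and to count modulo $p$.

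\section{Conjugation in the affine group}\label{sec:aff}
For $d\geq0$, let $u_d$ be the automorphism $(x_1+1,x_2+x_1,\dots,x_d+x_{d-1})$ of $\A^d$. We recall the part of the affine Jordan form that is valid over every field.

\begin{proposition}\label{pr:aff}
Every $\alpha\in\Aff(n,\K)$ is conjugate in $\Aff(n,\K)$ to $u_d\times A_0$, for some $d$ and some $A_0\in\GL(n-d,\K)$. If $p>0$, its period is the least power of $p$ greater than $d$. If $p=0$, its period is $1$ for $d=0$ and $\infty$ otherwise.
\end{proposition}

\begin{proof}
Let $N=\alpha^*-1$ act on the space $V$ of polynomials of degree $\leq1$. Take $d$ maximal with $1\in N^dV$, say $1=N^dX_d$, and put $X_j=N^{d-j}X_d$. Choose a linear form $\ell$ with $\ell(1)=1$ and $\ell(N^{d+1}V)=0$. Then $\bigcap_{j=0}^d\ker(\ell N^j)$ is an invariant complement to the span of $1,X_1,\dots,X_d$. This gives the coordinates.

The map $\alpha^j$ has a fixed point if and only if $1\notin((\alpha^*)^j-1)V$. On the generalized kernel of $N$, the operator $(\alpha^*)^j-1$ is a unit times $N^a$, where $a$ is the largest power of $p$ dividing $j$ (and $a=1$ if $p=0$). So the condition is $a>d$.
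\end{proof}

\section{Conjugation by polynomial automorphisms}\label{sec:aut}
In characteristic $0$, a translation absorbs all the Jordan blocks. In characteristic $p$ it absorbs only the small ones.

\begin{example}
For $p=2$, the coordinate $x_3+x_1x_2$ turns $(x_1+1,x_2,x_3+x_2)$ into a translation. The map $(x_1+1,x_2,x_3+x_2,x_4+x_3)$ has order $4$, so it is not conjugate to a translation.
\end{example}

Suppose $p>0$. Write $\sigma=\omega_e^*$, $f_e=(X_1\cdots X_e)^{p-1}$ and
$\Tr_e=\sum_{0\le i<p^e}\sigma^i=(\sigma-1)^{p^e-1}$. Then
\begin{equation}\label{eq:trace}
\omega_e\text{ has order }p^e,\qquad \Tr_e(f_e)=(-1)^e.
\end{equation}
Indeed, if this holds for $e$, then $\omega_{e+1}^{p^e}$ fixes $X_1,\dots,X_e$ and adds $(-1)^e$ to $X_{e+1}$. The assertion for $e+1$ follows from $\sum_{c\in\F_p}(X+c)^{p-1}=-1$. Below, $t=(-1)^ef_e$ is an element of trace $1$.

\begin{proposition}\label{pr:ud}
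Let $p>0$ and let $p^e$ be the least power of $p$ greater than $d$. Then $u_d$ is conjugate to $\omega_e\times\mathrm{id}$ in $\Aut(\A^d)$.
\end{proposition}

\begin{proof}
The case $d=0$ is trivial. Suppose that $R=\K[X_1,\dots,X_{d-1}]$ has new coordinates in which $u_{d-1}$ is $\omega_e\times\mathrm{id}$, where now $q=p^e$ is the least power of $p$ that is $\geq d$. Take $f_e,t$ in the new coordinates, and put $\sigma=u_d^*$ and $X_0=1$. Every $f\in R$ with $\Tr_e f=0$ equals $\sigma h-h$, where
\[
h=-\sum_{i=1}^{q-1}(f+\sigma f+\dots+\sigma^{i-1}f)\,\sigma^i(t).
\]
Now $\Tr_e(X_{d-1})=(\sigma-1)^{q-1}X_{d-1}$ is $0$ if $q>d$ and $1$ if $q=d$. In the first case take $f=X_{d-1}$; the coordinate $X_d-h$ is invariant. In the second take $f=(-1)^eX_{d-1}-f_e$; the coordinate $X'=(-1)^eX_d-h$ satisfies $\sigma X'=X'+f_e$, and we obtain $\omega_{e+1}\times\mathrm{id}$.
\end{proof}

\begin{proposition}\label{pr:power}
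Let $p>0$ and $q=p^e$. If $A,B\in\GL(l,\K)$ have similar $q$-th powers, then $\omega_e\times A$ and $\omega_e\times B$ are conjugate in $\Aut(\A^{e+l})$.
\end{proposition}

\begin{proof}
We may assume $A^q=B^q=C$. Let $\mathcal Z$ be the algebra of matrices commuting with $C$, and $J$ its radical. Then $\mathcal Z/J$ is a product of matrix algebras over fields $L_j$, and $C$ maps to a scalar $c_j$ in each factor. The images of $A,B$ in this factor are annihilated by $T^q-c_j$, which is a power of a single irreducible polynomial over $L_j$. They therefore define $L_j[T]$-modules with the same composition factors. Units lift modulo $J$. So, after conjugating $B$ by a unit of $\mathcal Z$, the images of $A,B$ in each factor preserve a common flag and agree on its successive quotients.

Put
\[
P=\sum_{i=0}^{q-1}\sigma^i(t)\,B^{-i}A^i\in\K[X_1,\dots,X_e]\otimes\mathcal Z .
\]
Since $\Tr_e t=1$, it induces the identity on these quotients. Thus $P$ is unipotent modulo a nilpotent ideal, and is invertible. As $B^{-q}A^q=1$, shifting the index gives $\sigma(P)A=BP$. The conjugating map is $(x,v)\mapsto(x,P(x)v)$.
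\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}, part 1]
The period is invariant under conjugation. If it is finite, differentiating a conjugation at a fixed point of $\alpha^q$ shows that $A^q,B^q$ are similar.

The converse is clear for $q=1$. For $q=p^e>1$, Propositions \ref{pr:aff} and \ref{pr:ud} conjugate $\alpha$ to $\omega_e\times A_1$, where $A_1=\mathrm{id}_{d-e}\oplus A_0$. Since $u_d^q=\mathrm{id}$, the matrix $A^q$ is similar to $\mathrm{id}_e\oplus A_1^q$. The same holds for $\beta$ with a matrix $B_1$. So $A_1^q,B_1^q$ are similar, and Proposition \ref{pr:power} applies.

If $q=\infty$, then $p=0$, and necessity follows from \cite[Theorem 1]{Bl1} over $\overline\K$. For sufficiency write $u_d\times A_0=u\circ(\mathrm{id}_{\A^1}\times S)$, with commuting factors, $u$ unipotent and $S$ semisimple. The iterate $u^x$ depends polynomially on $x$, and the automorphism $(x,y)\mapsto u^x(0,y)$ conjugates $\omega_1\times S$ to $u_d\times A_0$. The characteristic polynomial of $A$ determines $S$ up to similarity.
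\end{proof}

\section{Conjugation by birational maps}\label{sec:bir}
\subsection{Normal forms and the action of $\GL(n-r,\Z)$}

\begin{proposition}\label{pr:normal}
A split affine automorphism $\alpha$ of level $r$ is conjugate to $\theta_r(\lambda(\alpha))$ in $\Bir(\A^n)$.
\end{proposition}

\begin{proof}
Extend $\alpha$ to $\PP^n$ and choose a Jordan basis of linear forms. Scale the matrix so that a block of maximal size $d+1$ has eigenvalue $1$. In the chart where the eigenvector of this block does not vanish, $\alpha$ is $u_d\times A_0$, and the Jordan blocks of $A_0$ have size $\leq d+1$.

If $p>0$, then $A_0$ and its diagonal part have the same $p^r$-th power. By Propositions \ref{pr:ud} and \ref{pr:power}, $\alpha$ is conjugate to $\theta_r(\lambda)$, where $\lambda$ consists of $d-r$ ones and the eigenvalues of $A_0$. If $p=0$, the same follows from the end of Section \ref{sec:aut}, the case $d=0$ being trivial. Finally, a substitution $x_j\mapsto x_j/x_i$ replaces a repeated entry of $\lambda$ by $1$.
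\end{proof}

The uniqueness of this normal form reduces to the following statement, proved in Sections \ref{ss:measure}--\ref{ss:two}.

\begin{proposition}\label{pr:rigid}
Let $p>0$ and $r\leq2$, and let $\zeta,\zeta'$ be primitive $m$-th roots of unity. If $\theta_r(\zeta)$ and $\theta_r(\zeta')$ are conjugate in $\Bir(\A^{r+1})$, then $\zeta'=\zeta^{\pm1}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:1}, part 2]
By Proposition \ref{pr:normal}, only the necessity of the criterion remains. For $p=0$ it is \cite[Theorem 1]{Bl1} over $\overline\K$, so let $p>0$.

\emph{Two invariants.} Let $\theta=\theta_r(\lambda)$, and let $\Lambda\subset\K^*$ be the group generated by the $\lambda_i$. On $\K[X]$, the operator $\theta^*$ is the product of two commuting operators: a diagonal one with eigenvalues in $\Lambda$, and a unipotent one of order $p^r$. If $V\subset\K(X)$ is a finite-dimensional invariant subspace, its least common denominator $D$ is an eigenvector, and $DV\subset\K[X]$ is invariant. Consequently $\Lambda$ is the set of eigenvalues of $\theta^*$ on $\K(X)$, and $r$ is the least integer such that $(\theta^*)^{p^r}$ is diagonalizable on every such $V$. So conjugate maps $\alpha,\beta$ have the same $r$ and $\Lambda$.

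\emph{The orbits.} Let $m$ be the order of the torsion subgroup of $\Lambda$, and fix a basis $\eta_1,\dots,\eta_\rho$ of a complement to it. Put $l=n-r$. A generating $l$-tuple is a surjection $\Z^l\to\Lambda$. Lifts of the $\eta_i$ span a complement to the preimage of the torsion subgroup. So there is one orbit of such tuples if $m=1$. If $m>1$, then $l>\rho$, and by Euclid's algorithm each orbit contains a tuple
\[
(\zeta,1,\dots,1,\eta_1,\dots,\eta_\rho)
\]
with $\zeta$ of order $m$. If $l\geq\rho+2$, the moves $(\zeta,1)\to(\zeta,\zeta')\to(1,\zeta')$ show that there is again one orbit.

\emph{The remaining case.} Let $m>1$ and $l=\rho+1$. Then $\Lambda$ cannot be generated by fewer than $l$ elements, so \eqref{eq:size} gives $d=r$. Since $p^{r-1}\leq d$ for $r>0$, we obtain
\begin{equation}\label{eq:critical}
r\leq1,\qquad\text{or}\qquad r=p=2.
\end{equation}
Let $\theta=\theta_r(\zeta,\eta_1,\dots,\eta_\rho)$. As the $\eta_i$ are multiplicatively independent, the field of invariants of $\theta^{p^rm}$ is $\K(X_1,\dots,X_{r+1})$. On this field $\theta$ acts as $\theta_r(\zeta)$. A conjugation from $\theta$ to $\theta_r(\zeta',\eta_1,\dots,\eta_\rho)$ therefore restricts to one from $\theta_r(\zeta)$ to $\theta_r(\zeta')$. Proposition \ref{pr:rigid} gives $\zeta'=\zeta^{\pm1}$, so the two tuples lie in one orbit.
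\end{proof}

\subsection{Counting eigenvalues at fixed points}\label{ss:measure}
We begin the proof of Proposition \ref{pr:rigid}. For $r=0$ it follows from $\Bir(\A^1)=\PGL(2,\K)$, and for $m\in\{1,2,3,4,6\}$ there is nothing to prove. We exclude these cases from now on. We may work over $k=\overline\F_p$: a conjugating map and its inverse are defined over a finitely generated $k$-subalgebra of $\overline\K$, and can be specialized at a general closed point.

Varieties are reduced and quasi-projective, and may be reducible. We write $\chi$ for the $\ell$-adic Euler characteristic with compact support. Let $M$ be the free abelian group on symbols $[\lambda]$, where $\lambda$ runs over the primitive $m$-th roots of unity. Put $[\lambda]=0$ for all other $\lambda\in k^*$, and
\[
\langle\lambda\rangle=[\lambda]+[\lambda^{-1}].
\]

Let $Y$ be smooth and projective, with an automorphism $g$ satisfying $g^m=1$. The fixed locus $Y^g$ is smooth. For a component $F$ of $Y^g$, let $\nu(F)=\sum[\lambda]$, summed with multiplicities over the eigenvalues of $g$ on $T_xY$, $x\in F$. Define
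\[
\tau(Y)=\sum_F\chi(F)\,\nu(F)\in M.
\]
If $\widetilde Y\to Y$ is the blow-up of a smooth invariant subvariety $B$, with exceptional divisor $E$, then
\begin{equation}\label{eq:blow}
\tau(\widetilde Y)-\tau(E)=\tau(Y)-\tau(B).
\end{equation}
Indeed, fixed points outside $B$ contribute equally to both sides. Over a component $F$ of $B^g$, split the normal bundle of $B$ into eigenbundles $N_\lambda$. The fixed locus of $E$ over $F$ is the union of the $\PP(N_\lambda)$, along which the eigenvalue normal to $E$ is $\lambda$. So $F$ contributes $\chi(F)\sum\operatorname{rk}(N_\lambda)[\lambda]$ to each side.

We extend $\tau$ to all varieties $Z$ of dimension $\leq2$ with such an action. If $\dim Z\leq1$, let $\tau(Z)$ be the value on the smooth projective model of the one-dimensional part of $Z$. If $\dim Z=2$, choose a smooth invariant open subset $U$ of pure dimension $2$ with $\dim(Z\setminus U)\leq1$, and a smooth projective equivariant compactification $Y$ of $U$. Put
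\[
\tau(Z)=\tau(Y)-\tau(Y\setminus U)+\tau(Z\setminus U).
\]
This is unchanged when $U$ shrinks. It is independent of $Y$ by \eqref{eq:blow}, since equivariant birational maps of smooth projective surfaces factor into blow-ups and blow-downs of finite orbits. By construction, $\tau$ is additive for decompositions into an invariant closed subset and its complement.

\begin{lemma}\label{le:compact}
Let $g$ have order $m$ on a smooth irreducible projective threefold $Y$, and let $U$ be a dense invariant open subset. Then $\tau(Y)-\tau(Y\setminus U)$ depends only on $(U,g)$.
\end{lemma}

\begin{proof}
\emph{Preparation.} By additivity we may shrink $U$. So assume that the group generated by $g$ acts freely on $U$, that $U$ is affine with coordinate ring generated by units $h_1,\dots,h_N$, and that $U$ carries an invariant nowhere vanishing $3$-form $\Omega$.

By \eqref{eq:blow} we may blow up smooth invariant centres in $D=Y\setminus U$. Canonical embedded resolution of two-dimensional schemes \cite[Theorem 0.3, Corollary 0.4]{CJS} makes $D$ a simple normal crossings divisor by such blow-ups. After blowing up the triple points and then the double curves, distinct components in the same $g$-orbit are disjoint.

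For a component $E$ of $D$, put $v_E=(\ord_Eh_i)_i\in\Z^N$. If $E_1,\dots,E_s$ have a common point, then
\begin{equation}\label{eq:proper}
\textstyle\sum j_iv_{E_i}\neq0\quad\text{for all nonzero }(j_i)\in\Z_{\geq0}^s.
\end{equation}
Otherwise all the $h_i$ would be regular along an arc with contact orders $j_i$, and its centre would lie in $U$.

Let $c(v,\lambda)$ be the Euler characteristic of the set of fixed points lying on exactly one component $E$ of $D$, with $v_E=v$ and with eigenvalue $\lambda$ normal to $E$. This set is empty unless $\lambda$ is primitive: if $\lambda^j=1$, the fixed locus of $g^j$ is smooth and not tangent to $E$ there, so it meets $U$.

Compute $\tau(Y)-\tau(D)$ by inclusion--exclusion over the orbits of components. A point of $F\subset Y^g$ lying on $s\geq1$ components, with normal eigenvalues $\lambda_1,\dots,\lambda_s$, is counted with weight
\[
\sum_{I\subset\{1,\dots,s\}}(-1)^{|I|}\Bigl(\nu(F)-\sum_{i\in I}[\lambda_i]\Bigr).
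\]
This is $[\lambda_1]$ for $s=1$ and $0$ for $s>1$. Hence $\tau(Y)-\tau(D)=\sum c(v,\lambda)[\lambda]$. It suffices to show that, for $v\neq0$ and $\lambda$ primitive, the integer
\begin{equation}\label{eq:sum}
\sum_{j\geq1,\ v/j\in\Z^N}c(v/j,\lambda^j)
\end{equation}
is independent of $Y$. Induction on the greatest common divisor of the entries of $v$ then gives the same for $c(v,\lambda)$.

\emph{Integration.} Choose a finite field $\F_q$ over which all the data are defined. The points $\gamma\in U(\F_q((z)))$ with $\gamma(\lambda z)=g(\gamma(z))$ are the rational points of a twisted form of $U$ over $\F_q((z^m))$. The form $\Omega$ descends to it and defines a measure \cite[\S2.2]{We}. Let $V(q)$ be the measure of the set where $(\ord_zh_i(\gamma))_i=v$. This definition does not involve $Y$.

Each $\gamma$ extends to an arc in $Y$ centred at some $x\in Y^g(\F_q)$. Choose regular parameters $y_1,y_2,y_3$ at $x$ with $g^*y_i=\lambda^{b_i}y_i$, $1\leq b_i\leq m$, such that $y_1,\dots,y_s$ define the components $E_1,\dots,E_s$ through $x$. The functions $z^{-b_i}y_i$ identify the twisted arcs centred at $x$ with $\F_q[[z^m]]^3$. Consider the arcs with $\ord_zy_i=j_i$ for $i\leq s$, where $j_i>0$. They exist only if $j_i\equiv b_i\pmod m$, and then have measure $(q-1)^sq^a$, where
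\[
a=-s-\frac1m\Bigl(\sum_{i\leq s}(j_i-b_i)+\sum_{i\leq3}b_i+\sum_{i\leq s}j_i\ord_{E_i}\Omega\Bigr)\in\Z .
\]
By \eqref{eq:proper}, only finitely many $(j_i)$ satisfy $\sum j_iv_{E_i}=v$.

Partition $Y^g$ into strata $T$ on which the $E_i$ and the $b_i$ are constant. For every $e\geq1$ we obtain
\[
\frac{V(q^e)}{q^e-1}=\sum_{T,(j_i)}\#T(\F_{q^e})\,(q^e-1)^{s-1}q^{ea}.
\]
By the Grothendieck--Lefschetz trace formula, this function of $e$ has the form $\sum n_i\xi_i^e$, with $n_i\in\Z$ and $\xi_i\neq0$. Such a function determines $\sum n_i$, which is obtained by setting $e=0$. This substitution replaces $\#T$ by $\chi(T)$ and kills the terms with $s>1$. What remains is \eqref{eq:sum}.
\end{proof}

\subsection{Almost-diagonal automorphisms of level one}
Let $G=\Z/p^r\times\Z/m$, with generators $\sigma$ and $g$ of the two factors, and let $Q\subset G$ be the subgroup of order $p$. For a $G$-variety $Z$ of dimension $\leq2$, or a smooth irreducible projective threefold with faithful action, define
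\[
\delta(Z)=\tau(Z)-\tau(Z^Q)\in M/pM.
\]
This is additive in dimension $\leq2$. Formula \eqref{eq:blow} and Lemma \ref{le:compact} hold for $\delta$ as well, for $G$-equivariant data.

\begin{lemma}\label{le:vanish}
\begin{enumerate}
\item If $\dim Z\leq2$ and no connected component of $Z$ is $G$-invariant with faithful action, then $\delta(Z)=0$.
\item If $Z$ is a union of points and rational curves, then $\delta(Z)=0$.
\item Let $r=2$, and blow up an invariant point or an invariant smooth rational curve in a smooth projective $G$-threefold. Then $G$ does not act faithfully on the exceptional divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We may assume that $G$ permutes the connected components transitively. If $g$ preserves none of them, both terms of $\delta$ vanish. If $g$ preserves them and there are several, their number is divisible by $p$ and they contribute equally. If there is only one, the kernel of the action contains $Q$ or a nontrivial power of $g$. In the first case $Z=Z^Q$, and in the second no primitive eigenvalue occurs.

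2. We may assume $Z$ smooth and projective. A nontrivial element of $p$-power order of $\PGL(2,k)$ is conjugate to a translation, and its centralizer consists of translations. So $\sigma$ or $g$ acts trivially on any invariant $\PP^1$, and part 1 applies.

3. At a point, either $g$ is scalar on the tangent space, or $\sigma$ preserves eigenspaces of dimension $\leq2$, on which $\sigma^p=1$. Now consider a rational curve, with normal bundle $N$. The group $Q$ acts trivially on the curve. If $\sigma$ does too, then $\sigma^p=1$ on $N$. Otherwise $g$ acts trivially on the curve. Then either $g$ is scalar on $N$, or $N$ splits into two eigenbundles of rank $1$, on which $Q$ acts trivially.
\end{proof}

Let $S=\PP^1$ if $r=1$. If $r=2$, let $S$ be the Hirzebruch surface with the two charts $\A^1\times\PP^1$ given by $(x_1,x_2)$ and $(1/x_1,x_2/x_1^{p-1})$. The map $\omega_r$ extends to $S$, and the fixed locus of $\omega_r^{p^{r-1}}$ is $S\setminus\A^r$. Let $X_\zeta=S\times\PP^1$, where $\sigma$ acts on $S$ by $\omega_r$ and $g$ acts on $\PP^1$ by $\zeta$. Then
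\begin{equation}\label{eq:value}
\delta(X_\zeta)=\chi(\A^r)\langle\zeta\rangle=\langle\zeta\rangle .
\end{equation}
A conjugation from $\theta_r(\zeta)$ to $\theta_r(\zeta')$ is a $G$-equivariant birational map $X_\zeta\dashrightarrow X_{\zeta'}$. As $\zeta\neq\zeta^{-1}$, it suffices to deduce $\langle\zeta\rangle=\langle\zeta'\rangle$ in $M/pM$.

\begin{proof}[Proof of Proposition \ref{pr:rigid} for $r=1$]
The birational map factors into blow-ups and blow-downs of finite orbits. These preserve $\delta$ by Lemma \ref{le:vanish}, and we conclude by \eqref{eq:value}.
\end{proof}

\subsection{Irrational curves on threefolds}
From now on $r=2$. Blowing up an irrational curve, meaning one of positive geometric genus, can change $\delta$. We must keep track of such curves.

Fix a function field of dimension $3$ over $k$ with a faithful action of $G$. A \emph{model} is a smooth projective threefold with this function field on which $G$ acts regularly. By a \emph{blow-up} of a model we mean the blow-up of a smooth centre that is the orbit of a point or of an irreducible curve. It is \emph{rational} if the centre consists of points or of rational curves. By Lemma \ref{le:vanish}, rational blow-ups preserve $\delta$.

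A divisorial valuation is \emph{irrationally ruled} if its residue field is $k(C)(t)$, with $C$ an irrational smooth projective curve. The subfield $k(C)$ is then unique, and we call $C$ the \emph{base}. Let $\Irr(Y)$ be the set of irrationally ruled valuations that are divisors on the model $Y$. Rational blow-ups preserve this set.

We use Zariski's lemma \cite[Lemma 2.45]{KM}: on any irreducible variety, blowing up the centre of a divisorial valuation repeatedly produces its valuation ring after finitely many steps. On a model, the resulting sequence of local rings is realized by blow-ups in our sense, since the orbit of a curve can first be made smooth by blowing up points. The residue fields increase along the sequence. So, by L\"uroth's theorem, a divisorial valuation that is not a divisor on $Y$ is of one of two kinds:
\begin{itemize}
\item it is extracted by rational blow-ups, and its residue field is rational;
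\item it is irrationally ruled with base $C$, the function fields of its successive centres lie in $k(C)$, and after some rational blow-ups its centre is an irrational curve.
\end{itemize}

\begin{lemma}\label{le:defined}
If $\Irr(Y')\subset\Irr(Y)$, then $Y\dashrightarrow Y'$ is defined at the generic point of every irrational curve of $Y$.
\end{lemma}

\begin{proof}
Otherwise the normalization of the graph contains a prime divisor $E$ mapping onto this curve. Then $E$ is irrationally ruled and is not a divisor on $Y$, hence not on $Y'$. Both projections therefore factor on $E$ through its base. This contradicts the finiteness of $E\to Y\times Y'$.
\end{proof}

\begin{lemma}\label{le:match}
For any two models $X,X'$ there are sequences of blow-ups $Y\to X$ and $Y'\to X'$ with $\Irr(Y)=\Irr(Y')$.
\end{lemma}

\begin{proof}
Extract the finitely many elements of $\Irr(X')\setminus\Irr(X)$ to obtain $Y$, and put $Y'=X'$. Then $\Irr(Y')\subset\Irr(Y)$, with finite difference. Let $v$ belong to the difference. After rational blow-ups, its centre on $Y'$ is an irrational curve $C$ with smooth orbit. Let $w$ be the valuation given by the blow-up of $C$. It suffices to show that $w\in\Irr(Y)$, because blowing up the orbit of $C$ then keeps the inclusion and decreases the difference.

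If $w\notin\Irr(Y)$, then after rational blow-ups its centre on $Y$ is an irrational curve $B$. By Lemma \ref{le:defined}, $\mathcal O_{Y,B}$ dominates $\mathcal O_{Y',C}$. A two-dimensional regular local ring that birationally dominates another one is an iterated quadratic transform of it \cite[Theorem 3]{Ab}. But $w$ dominates no proper two-dimensional quadratic transform of $\mathcal O_{Y',C}$. So the two rings are equal, and $v$ has centre $B$ on $Y$. This contradicts $v\in\Irr(Y)$.
\end{proof}

\begin{lemma}\label{le:local}
Suppose $\Irr(Y)=\Irr(Y')$, and let $\Sigma\subset Y$ be the closed set where $Y\dashrightarrow Y'$ is not a local isomorphism. Let $C\subset\Sigma$ be an irrational curve. Then $\Sigma$ is a smooth surface at the generic point of $C$, and $C$ is not a component of $Y^g$.
\end{lemma}

\begin{proof}
The valuation given by the blow-up of the generic point of $C$ is not in $\Irr(Y')$. Let $R_0\subset\dots\subset R_i$ be the local rings of its successive centres over $Y'$, up to the first irrational one. Lemma \ref{le:defined}, applied in both directions, gives $R_i=\mathcal O_{Y,C}$. Since $C\subset\Sigma$, we have $i\geq1$, and in $\operatorname{Spec}R_i$ the set $\Sigma$ is the union of the exceptional divisors of this sequence.

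These divisors have simple normal crossings. The last one is $\PP^2_k$, or $\PP^1$ over the function field of a rational curve. It meets the earlier ones in lines, or in rational points, respectively. Hence it is the only one containing $C$. Moreover, all components of the fixed locus in the exceptional divisor of a rational blow-up are rational. So $C$ cannot be a component of the fixed locus.
\end{proof}

\begin{proposition}\label{pr:delta}
If $\Irr(Y)=\Irr(Y')$, then $\delta(Y)=\delta(Y')$.
\end{proposition}

\begin{proof}
After rational blow-ups of $Y$, every divisor of $Y'$ is a divisor on $Y$. Let $\Sigma\subset Y$ and $\Sigma'\subset Y'$ be as in Lemma \ref{le:local}. Their complements are isomorphic, so Lemma \ref{le:compact} gives $\delta(Y)-\delta(Y')=\delta(\Sigma)-\delta(\Sigma')$.

The set $\Sigma'$ has dimension $\leq1$, and so contains no irrational curve by Lemma \ref{le:local}. Thus $\delta(\Sigma')=0$. Let $\Sigma^\circ$ be the open set where $\Sigma$ is a smooth surface. For the same reason $\delta(\Sigma)=\delta(\Sigma^\circ)$.

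Let $\widetilde\Sigma$ be the minimal resolution of the normalization of the closure of $\Sigma^\circ$. Its components are equivariantly birational to exceptional divisors of rational blow-ups over $Y'$. So $\delta(\widetilde\Sigma)=0$ by Lemma \ref{le:vanish}. It remains to see that $\widetilde\Sigma\setminus\Sigma^\circ$ contains no irrational curve.

Suppose that $\Gamma$ is one, lying over a component $E$ of $\Sigma$. Its image in $Y$ is a point or a rational curve. Apply Zariski's lemma to the valuation $\ord_\Gamma$ of $k(E)$, and stop at the first irrational centre. We obtain rational blow-ups $Y_1\to Y$ and an irrational curve lying both on the strict transform of $E$ and on an exceptional divisor of $Y_1\to Y$. Neither of these is a divisor on $Y'$. This contradicts Lemma \ref{le:local} for $Y_1$ and $Y'$.
\end{proof}

\subsection{Almost-diagonal automorphisms of level two}\label{ss:two}
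For a smooth projective $G$-curve $C$ put $\varepsilon(C)=\chi(C\setminus C^Q)$. For $E\in\Irr(Y)$ let $C_E$ be its base. Define
\[
a(Y)=\sum_C\varepsilon(C)\nu(C)+\sum_{E\subset Y^g}2\varepsilon(C_E)\nu(E),
\qquad
b(Y)=\sum_{E\subset Y^Q}\tau(C_E).
\]
Here $C$ runs over the $G$-invariant components of $Y^g$ that are irrational curves, and $E$ over the $G$-invariant elements of $\Irr(Y)$. Put
\[
I(Y)=\delta(Y)-a(Y)+b(Y)\in M/pM.
\]

\begin{lemma}\label{le:change}
Let $\widetilde Y\to Y$ be a blow-up with centre $B$. Then $I(\widetilde Y)-I(Y)$ equals $\tau(B)$ if $B$ is an irreducible irrational curve, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $E$ be the exceptional divisor. The change in $\delta$ is $\delta(E)-\delta(B)$. If $B$ is reducible or the blow-up is rational, it vanishes by Lemma \ref{le:vanish}. In that case every fixed component that appears or disappears is rational or not $G$-invariant, and so is every component of $E$. So $a$ and $b$ do not change. Now let $B$ be an irreducible irrational curve.

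\emph{Suppose that $g$ acts trivially on $B$.} Then $\tau(B)=\delta(B)=0$, and $b$ does not change. Let $\lambda,\mu$ be the normal eigenvalues; they are not both $1$.

If $\lambda=\mu$, then $\delta(E)=0$. The fixed curve $B$ is replaced by the fixed surface $E$, and both contribute $2\varepsilon(B)[\lambda]$ to $a$.

If $\lambda\neq\mu$, then $Q$ preserves the two eigenbundles, so $E^Q$ is the whole preimage of $B^Q$. Hence $\delta(E)=\varepsilon(B)\langle\lambda/\mu\rangle$. When $\lambda,\mu\neq1$, the component $B$ is replaced by two copies of $B$, with normal eigenvalues $(\lambda,\mu/\lambda)$ and $(\mu,\lambda/\mu)$. When, say, $\mu=1$, the fixed surface through $B$ survives, and one new copy of $B$ appears, with eigenvalues $(\lambda,\lambda^{-1})$. In both cases $a$ increases by $\varepsilon(B)\langle\lambda/\mu\rangle$, so $I$ does not change.

\emph{Suppose that $g$ acts nontrivially on $B$.} New components of the fixed locus of $g$ lie in fibres, so $a$ does not change. For $x\in B^g$, the fixed locus in the fibre $E_x$ has Euler characteristic $2$. Therefore
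\[
\tau(E)=2\tau(B)+\sum_{x\in B^g}\tau(E_x).
\]
Let $E^\circ$ be the preimage of a sufficiently small dense invariant open subset of $B$. Then $\tau(E^\circ)=2\tau(B)$ and $\delta(E)=\delta(E^\circ)$. There are three possibilities.
\begin{itemize}
\item $Q$ acts nontrivially on $B$. Then $(E^\circ)^Q$ is empty, $\delta(E)=2\tau(B)$ and $\delta(B)=\tau(B)$.
\item $Q$ acts trivially on $B$ but not on $E$. Its action on the normal bundle is unipotent, so $(E^\circ)^Q$ is a section. Then $\delta(E)=\tau(B)$ and $\delta(B)=0$.
\item $Q$ acts trivially on $E$. Then $\delta(E)=\delta(B)=0$, and $b$ increases by $\tau(B)$.
\end{itemize}
In the first two cases $b$ does not change. So $I$ always increases by $\tau(B)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rigid} for $r=2$]
The conjugation makes $X=X_\zeta$ and $X'=X_{\zeta'}$ models of the same field. On both of them $a=b=0$. Choose $Y\to X$ and $Y'\to X'$ as in Lemma \ref{le:match}.

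We have $\delta(Y)=\delta(Y')$ by Proposition \ref{pr:delta}. The terms of $a$ and $b$ indexed by divisors depend only on the valuations, so they agree for $Y$ and $Y'$. By Lemma \ref{le:local}, the curves occurring in $a(Y)$ and in $a(Y')$ have the same local rings. Thus $I(Y)=I(Y')$.

Let $C_i$ and $C'_j$ be the irrational components of the centres of the two sequences. By \eqref{eq:value} and Lemma \ref{le:change},
\[
\langle\zeta\rangle+\sum_{C_i\ G\text{-invariant}}\tau(C_i)
=\langle\zeta'\rangle+\sum_{C'_j\ G\text{-invariant}}\tau(C'_j)\qquad\text{in }M/pM.
\]
An automorphism of a curve of genus $1$ with a fixed point has order $1,2,3,4$ or $6$. As we have excluded these values of $m$, such curves contribute $0$. The other curves cancel by Lemma \ref{le:torelli} below. Hence $\langle\zeta\rangle=\langle\zeta'\rangle$.
\end{proof}

\begin{lemma}\label{le:torelli}
There is a bijection between the $G$-invariant curves $C_i$ of genus $\geq2$ and the $G$-invariant curves $C'_j$ of genus $\geq2$, under which corresponding curves are $G$-isomorphic.
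\end{lemma}

\begin{proof}
We use $\mathbb Q_\ell$-cohomology and omit Tate twists. Since $H^3(X)=0$, the blow-up formula gives an equivariant orthogonal decomposition $H^3(Y)=\bigoplus H^1(C_i)$. The intersection form is minus the cup product on each summand, and the inclusions and projections are induced by algebraic correspondences with integer coefficients. The same holds for $Y'$.

By principalization of ideals on smooth threefolds \cite[Proposition 4.4]{CP}, there is a composition $f:W\to Y$ of blow-ups with smooth centres, not necessarily equivariant, such that $f':W\to Y'$ is a morphism. By induction on the number of blow-ups, the kernel of $f_*$ on $H^3(W)$ is spanned by the Gysin images of the groups $H^1(\widetilde E)$, where $\widetilde E$ is a resolution of an $f$-exceptional divisor $E$.

Only the divisors in $\Irr(W)\setminus\Irr(Y)$ contribute, and these are also contracted by $f'$. For such a divisor the map $H^3(Y')\to H^3(\widetilde E)$ is zero, as it factors through the cohomology of a variety of dimension $\leq1$. Therefore
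\[
f'^*H^3(Y')\subset(\ker f_*)^\perp=f^*H^3(Y).
\]
So $f_*f'^*:H^3(Y')\to H^3(Y)$ is an isometric injection. By symmetry the dimensions are equal, and it is bijective. It is induced by the graph of $Y\dashrightarrow Y'$, hence is $G$-equivariant.

Its components are induced by divisors on the surfaces $C_i\times C'_j$, hence by homomorphisms of Jacobians. Homomorphisms of abelian varieties are determined by their action on $H^1$. We thus obtain a $G$-equivariant isogeny between $\prod J(C_i)$ and $\prod J(C'_j)$ that respects the principal polarizations, and is consequently an isomorphism.

The indecomposable factors of a principally polarized abelian variety are unique as subvarieties, and Jacobians of irreducible smooth curves are indecomposable (see \cite[\S2.1]{BW}). So the invariant factors correspond to each other, equivariantly. In genus $\geq2$, an isomorphism of polarized Jacobians is induced, up to sign, by an isomorphism of the curves \cite[Theorem 12.1]{Mi}. This isomorphism commutes with $G$, because the automorphism group of such a curve acts faithfully on its Jacobian.
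\end{proof}

\section{Automorphisms of $\PP^n$ up to birational conjugation}

\begin{proof}[Proof of Theorem \ref{th:2}]
A split automorphism of $\PP^n$ preserves a hyperplane defined over $\K$, so it is conjugate in $\PGL(n+1,\K)$ to an affine automorphism. The first assertion therefore follows from Theorem \ref{th:1}.

If $\alpha$ has order $p^rm$, then its level is $r$, and the entries of $\lambda(\alpha)$ generate the group of $m$-th roots of unity. The generating $(n-r)$-tuples of this group form a single orbit, unless $n-r=1$ and $m\geq3$. In that case \eqref{eq:critical} holds, and for $n>1$ it leaves the two cases of the statement. The orbits are then the $\varphi(m)/2$ pairs $\{\zeta,\zeta^{-1}\}$ of primitive roots. All of them occur, for the maps
\[
(x_0:x_1+x_0:\zeta x_2)\qquad\text{and, if }p=2,\qquad(x_0:x_1+x_0:x_2+x_1:\zeta x_3).\qedhere
\]
\end{proof}

\begin{example}
Let $p=2$ and let $\zeta$ have order $5$. The maps $(x_1+1,x_2+x_1,\zeta x_3)$ and $(x_1+1,x_2+x_1,\zeta^2x_3)$ generate the same cyclic group of order $20$, but are not conjugate in $\Bir(\PP^3)$. They become conjugate in $\Bir(\PP^4)$ after adding one invariant variable.
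\end{example}

\begin{remark}
We do not classify non-split elements birationally over fields that are not algebraically closed. That problem contains the rationality problem for stably rational tori. Indeed, a stably rational torus $T$ over $\mathbb Q$ is a quotient $P/H$ of quasi-trivial tori \cite{Vo}, and a quasi-trivial torus is open in an affine space on which it acts linearly. Let $h\in H(\mathbb Q)$ generate a dense subgroup of $H$. By Hilbert's Theorem 90, $P$ is $H$-equivariantly birational to $H\times T$. Comparing fields of invariants, we see that the linear maps defined by $h$ on $P$ and on $H\times\A^{\dim T}$ are birationally conjugate exactly when $T$ is rational.
\end{remark}

\begin{thebibliography}{CTZ}
\bibitem[Ab]{Ab} S. Abhyankar, On the valuations centered in a local domain, Amer. J. Math. 78 (1956), 321--348.
\bibitem[BW]{BW} O. Benoist, O. Wittenberg, The Clemens--Griffiths method over non-closed fields, Algebr. Geom. 7 (2020).
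\bibitem[Bl1]{Bl1} J. Blanc, Conjugacy classes of affine automorphisms of $\K^n$ and linear automorphisms of $\PP^n$ in the Cremona groups, Manuscripta Math. 119 (2006), 225--241.
\bibitem[Bl2]{Bl2} J. Blanc, Conjugacy classes of special automorphisms of the affine spaces, Algebra Number Theory 10 (2016).
\bibitem[Bu]{Bu} T. Budnitska, N. Budnitska, Classification of affine operators up to biregular conjugacy, arXiv:1010.3381.
\bibitem[CTZ]{CTZ} I. Cheltsov, Yu. Tschinkel, Zh. Zhang, Conjugacy classes of linear actions in the plane Cremona group, arXiv:2508.09929.
\bibitem[CG]{CG} C. H. Clemens, P. Griffiths, The intermediate Jacobian of the cubic threefold, Ann. of Math. 95 (1972), 281--356.
\bibitem[CJS]{CJS} V. Cossart, U. Jannsen, S. Saito, Canonical embedded and non-embedded resolution of singularities for excellent two-dimensional schemes, arXiv:0905.2191 (whose numbering we use); published in Lecture Notes in Math. 2270, Springer, 2020.
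\bibitem[CP]{CP} V. Cossart, O. Piltant, Resolution of singularities of threefolds in positive characteristic I, J. Algebra 320 (2008), 1051--1082.
\bibitem[DL]{DL} J. Denef, F. Loeser, Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques, J. Amer. Math. Soc. 5 (1992), 705--720.
\bibitem[Do]{Do} I. Dolgachev, On elements of order $p^s$ in the plane Cremona group over a field of characteristic $p$, arXiv:0811.1390.
\bibitem[KM]{KM} J. Koll\'ar, S. Mori, Birational geometry of algebraic varieties, Cambridge University Press, 1998.
\bibitem[KPT]{KPT} M. Kontsevich, V. Pestun, Yu. Tschinkel, Equivariant birational geometry and modular symbols, J. Eur. Math. Soc. 25 (2023).
\bibitem[KTT]{KTT} A. Kresch, S. Tanimoto, Yu. Tschinkel, Intermediate Jacobians and Burnside invariants, arXiv:2511.07101.
\bibitem[LS]{LS} H.-Y. Lin, E. Shinder, Motivic invariants of birational maps, Ann. of Math. 199 (2024).
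\bibitem[Ma]{Ma} S. Maubach, Invariants and conjugacy classes of triangular polynomial maps, arXiv:1307.6469.
\bibitem[Mi]{Mi} J. S. Milne, Jacobian varieties, in: Arithmetic geometry, Springer, 1986, 167--212.
\bibitem[RY]{RY} Z. Reichstein, B. Youssin, A birational invariant for algebraic group actions, Pacific J. Math. 204 (2002).
\bibitem[Vo]{Vo} V. E. Voskresenskii, Algebraic groups and their birational invariants, American Mathematical Society, 1998.
\bibitem[We]{We} A. Weil, Adeles and algebraic groups, Birkh\"auser, 1982.
\end{thebibliography}
\end{document}
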